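\documentclass[11pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\C}{\mathbb C}
\newcommand{\midtext}[1]{\quad\text{#1}\quad}
\newcommand{\righttext}[1]{\qquad\text{#1 }}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Crossed products by groupoids and inverse semigroups]
{Crossed products by $r$-discrete groupoids and inverse semigroups:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Quigg and Sieben's theorem that a crossed product
by an $r$-discrete groupoid is a crossed product by an inverse semigroup.
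The proof uses no measure theory and computes no kernel, and the groupoid
need not be Hausdorff.
\end{abstract}

\maketitle

\section{Introduction}

The open $G$-sets of an $r$-discrete groupoid $G$ form an inverse semigroup,
which has been used to study $C^*(G)$ since Renault's thesis \cite{ren:thesis}.
Paterson \cite{pat} expressed $C^*(G)$ as a crossed product, in the sense of
Sieben \cite{sie}, of $C_0(G^0)$ by a semigroup of such sets. Quigg and Sieben
\cite[Theorem 7.2]{qs} allowed coefficients. They proved that if a Hausdorff
$G$ acts on an upper semicontinuous $C^*$-bundle $\A$, then the convolution
algebra $\Gamma_c(r^*\A)$ has an enveloping $C^*$-algebra, and that this is the
crossed product of $\Gamma_0(\A)$ by any full inverse semigroup $S$ of open
$G$-sets.

The main difficulty is that an element of the convolution algebra can be
written in many ways as a sum of sections living on members of $S$. One must
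show that a covariant representation of the semigroup action respects all the
resulting linear relations. The earlier proofs known to us do this in one of
two ways. The first is to decompose the relations. Quigg and Sieben
\cite[Theorem 7.1]{qs} find generators for them by two partition of unity
arguments, one of which is indexed by subsets of the set of summands. Buss and
Exel \cite[Theorem 2.15]{be} follow them in treating Fell bundles over
Hausdorff groupoids, and Buss and Meyer \cite[Appendix B]{bm} find generators
up to closure in the non-Hausdorff case; see also \cite{bkm} for Banach
algebras. The second way goes through measures or through representations of
the groupoid itself. It is taken, for scalar coefficients, by Exel
\cite[Theorem 9.8]{exe}, by Buss, Holkar and Meyer \cite[Theorem 7.6]{bhm}, and
most recently by Neshveyev \cite[Theorem 3.5]{nes}, whose short proof rests on
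a version of Renault's disintegration theorem.

Our aim is to show that neither is necessary. Given a relation with $n$ terms,
let $T$ be the operator which ought to vanish. Multiplying by a section that
lives where two of the $G$-sets overlap merges two terms, so by induction such
sections annihilate $T$. Every coefficient of the relation lives on the
overlaps, because nothing could cancel it elsewhere. Hence $T^*T=0$. This
argument (Proposition~\ref{integrate}) is the new ingredient. In the opposite
direction we adapt a known construction, going straight from a representation
of the convolution algebra to a covariant representation. Thus we also do
without the coherent representations of \cite{qs} and the extension and pasting
lemmas that accompany them. Neither direction uses the Hausdorff property or
directedness of the idempotents, so we omit these hypotheses. Statements of
this generality already appear in \cite{bm} and \cite{km}; our contribution is
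the proof.

Sections 2--4 contain the definitions and some routine identities. Sections 5
and 6 carry representations in the two directions, and Section 7 deduces the
isomorphism. We end with the case of scalar coefficients. Only basic facts
about $C^*$-algebras, bundles and groupoids are assumed.

\section{Preliminaries}

Representations of $^*$-algebras are $^*$-homomorphisms into the bounded
operators on a Hilbert space, and square brackets denote closed linear span.
If a $^*$-algebra has a largest $C^*$-seminorm, the corresponding Hausdorff
completion is its \emph{enveloping $C^*$-algebra}. By the Gelfand--Naimark
theorem, every $C^*$-seminorm has the form $\norm{\Pi(\cdot)}$ with $\Pi$ a
nondegenerate representation.

Let $\A=\{A_u\}$ be an upper semicontinuous $C^*$-bundle over a locally compact
Hausdorff space $X$, and let $B=\Gamma_0(\A)$. For open $e\subset X$, let $B_e$
be the closed ideal of sections vanishing off $e$, and let $D_e$ be the ideal
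of sections whose support is a compact subset of $e$. The following facts are
standard; for (ii) compare \cite[Section 3]{exe}.

\begin{lem}
\label{sections}
\textup{(i)} $D_e$ is dense in $B_e$. If $e$ is a union of open sets $e_j$,
then $D_e=\sum_jD_{e_j}$, and so $B_e$ is the closed span of the $B_{e_j}$.

\textup{(ii)} Every representation of $D_X$ extends to a representation of $B$.
\end{lem}

\begin{proof}
(i) For $b\in B_e$ and $\epsilon>0$, choose $\phi\in C_c(e)$ with
$0\le\phi\le1$ which is $1$ on the compact set
$\{u:\norm{b(u)}\ge\epsilon\}$. Then $\phi b\in D_e$ and
$\norm{b-\phi b}\le\epsilon$. For the second assertion, multiply $b\in D_e$ by
a finite partition of unity on $\supp b$ subordinate to $\{e_j\}$.

(ii) For $b\in D_X$, the sections vanishing off $\supp b$ form a $C^*$-algebra
which contains $b$ and lies in $D_X$. Hence every representation of $D_X$ is
contractive, and it extends by continuity.
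\end{proof}

\section{Groupoid actions}

We call a topological groupoid $G$ \emph{$r$-discrete} if its unit space $G^0$
is open, locally compact and Hausdorff, and the range and domain maps $r$ and
$d$ are local homeomorphisms. (In \cite{qs}, $G$ itself is also Hausdorff.)
The \emph{open $G$-sets}, that is, the open sets on which $r$ and $d$ are
injective, form an inverse semigroup $G^{op}$ under the setwise product and
$s^*=s^{-1}$. Its idempotents are the open subsets of $G^0$. We have
$ss^*=r(s)$ and $s^*s=d(s)$, and $r(t)s=t$ whenever $t\subset s$.

Fix such a $G$, and use the notation of the preceding section with $X=G^0$.
Fix also an \emph{action} $\alpha$ of $G$ on $\A$: a family of isomorphisms
$\alpha_x\colon A_{d(x)}\to A_{r(x)}$ such that $\alpha_{xy}=\alpha_x\alpha_y$
and $(x,a)\mapsto\alpha_x(a)$ is continuous.

It is convenient to compute in one algebra containing both $B$ and $G^{op}$.
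Adjoin a unit to each fiber, and extend each $\alpha_x$ unitally. Let $F$
consist of all functions $f$ on $G$, continuous or not, which satisfy
$f(x)\in A_{r(x)}+\C1$ and vanish off a finite union of open $G$-sets. This is
a $^*$-algebra under the usual operations
\[
(fg)(x)=\sum_{yz=x}f(y)\alpha_y(g(z))
\midtext{and}
f^*(x)=\alpha_x(f(x^{-1}))^*,
\]
all the sums being finite. Extension by zero makes $B$ a $^*$-subalgebra of
$F$, and the characteristic functions of open $G$-sets satisfy
$1_s1_t=1_{st}$ and $1_s^*=1_{s^*}$. For $b\in B$ the functions $b1_s$ and
$1_sb1_s^*$ vanish off $s$ and $r(s)$, respectively, and
\begin{equation}
\label{values}
(b1_s)(x)=b(r(x)),\qquad
(1_sb1_s^*)(r(x))=\alpha_x(b(d(x)))
\righttext{for}x\in s.
\end{equation}
Note that $b1_e=b=1_eb$ for $b\in B_e$.

For $b\in B_{d(s)}$ put $\beta_s(b)=1_sb1_s^*$, so that
\begin{equation}
\label{commute}
1_sb=\beta_s(b)1_s.
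\end{equation}
Let $e\subset d(s)$ be open. By \eqref{values} and continuity of $\alpha$, the
isometric $^*$-homomorphism $\beta_s$ takes $D_e$ into $D_{ses^*}$, and hence
$B_e$ into $B_{ses^*}$. Both maps are onto, with inverse $\beta_{s^*}$.

We may therefore define
\[
D_s=D_{r(s)}1_s=1_sD_{d(s)}
\midtext{and}
D=\sum_{s\in G^{op}}D_s.
\]
Then $D$ is a $^*$-subalgebra of $F$, since $D_s^*=D_{s^*}$ and
\[
D_sD_t\subset1_sD_{d(s)\cap r(t)}1_t=D_{r(st)}1_{st}=D_{st}.
\]
By \eqref{values}, $D_s$ consists of the compactly supported continuous
sections of the pull-back $r^*\A$ over $s$, extended by zero. So for Hausdorff
$G$ a partition of unity shows that $D$ is the convolution algebra
$\Gamma_c(r^*\A)$. For non-Hausdorff $G$ this is the customary definition of
$\Gamma_c(r^*\A)$.

\section{Inverse semigroup actions}

\begin{defn}[\cite{be}, \cite{exe}]
An inverse subsemigroup $S$ of $G^{op}$ is \emph{wide} if it covers $G$ and
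$s\cap t$ is a union of members of $S$ for all $s,t\in S$.
\end{defn}

In \cite{qs}, $S$ is called \emph{full} if it is a base for the topology of $G$
and its set $E_S$ of idempotents is upward-directed. Clearly a full $S$ is
wide.

Fix a wide $S$. The composition $\beta_s\beta_t$ has domain
$\beta_{t^*}(B_{d(s)\cap r(t)})=B_{d(st)}$, where it equals $\beta_{st}$
because $1_s1_t=1_{st}$. By Lemma~\ref{sections} the ideals $B_e$, $e\in E_S$,
have dense span in $B$, and they are upward-directed if $S$ is full. Thus
$\beta$ is an action of $S$ on $B$ by partial automorphisms. By \eqref{values}
it is the action associated with $\alpha$ in \cite{qs}.

A \emph{covariant representation} $(\pi,U)$ of $\beta$ on $H$ consists of a
nondegenerate representation $\pi$ of $B$ and a multiplicative,
$^*$-preserving map $U$ from $S$ to the bounded operators on $H$, such that
$U_e$ is the projection onto $[\pi(B_e)H]$ for $e\in E_S$ and
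\[
U_s\pi(b)U_s^*=\pi(\beta_s(b))\righttext{for}s\in S,\ b\in B_{d(s)}.
\]
Let $\Gamma_c(r^*\B)$ be the algebraic direct sum of the spaces
$\{(b,s):b\in B_{r(s)}\}$ over $s\in S$. It is a $^*$-algebra with
\[
(b,s)(c,t)=(\beta_s(\beta_{s^*}(b)c),st)
\midtext{and}
(b,s)^*=(\beta_{s^*}(b^*),s^*),
\]
and each covariant representation defines a representation of it by
$(\pi\times U)(b,s)=\pi(b)U_s$. The \emph{crossed product} $B\times_\beta S$ is
its Hausdorff completion in the seminorm
\[
\norm{z}=\sup_{(\pi,U)}\norm{(\pi\times U)(z)}.
\]
The pairs $(b,s)$ with $b\in D_{r(s)}$ span a $^*$-subalgebra $\Gamma_c(\CC)$.
It has dense image in $B\times_\beta S$, since $\norm{(b,s)}\le\norm{b}$.

Define a linear map $\Psi\colon\Gamma_c(\CC)\to D$ by
\[
\Psi(b,s)=b1_s.
\]
By \eqref{values} this is the map $\Psi$ of \cite{qs}. It is a
$^*$-homomorphism, since \eqref{commute} gives
\[
(b1_s)(c1_t)=1_s\beta_{s^*}(b)c1_t=\beta_s(\beta_{s^*}(b)c)1_{st}
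\midtext{and}
(b1_s)^*=\beta_{s^*}(b^*)1_{s^*}.
\]
It is also onto: for $t\in G^{op}$ the sets $r(s\cap t)$, $s\in S$, cover
$r(t)$, so Lemma~\ref{sections} gives
$D_t=\sum_{s\in S}D_{s\cap t}\subset\sum_{s\in S}D_s$.

\section{From groupoids to inverse semigroups}

Partial isometries like those below were constructed as strong limits in
\cite{mcc}, \cite{sie} and \cite{qs}. We define them directly by left
translation. For scalar coefficients the formula \eqref{translate}, and the
observation that it preserves inner products, are in \cite[Lemma 2.2]{nes}.

\begin{prop}
\label{disintegrate}
For every nondegenerate representation $\Pi$ of $D$ there is a covariant
representation $(\pi,U)$ with $\Pi\circ\Psi=\pi\times U$ on $\Gamma_c(\CC)$.
\end{prop}

\begin{proof}
Let $\Pi$ act on $H$, and use Lemma~\ref{sections} to extend $\Pi|_{D_{G^0}}$
to a representation $\pi$ of $B$. For open $e\subset G^0$ put
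\[
R_e=\sum_{t\in G^{op},\ r(t)\subset e}D_t
\midtext{and}
H_e=[\Pi(R_e)H].
\]
If $f\in D_t$, then $ff^*\in D_{r(t)}$, and the ranges of $\Pi(f)$ and
$\Pi(f)\Pi(f)^*=\pi(ff^*)$ have the same closure. Hence $H_e=[\pi(B_e)H]$. In
particular $\pi$ is nondegenerate.

Let $s\in S$. If $r(t)\subset d(s)$, then $1_sD_t=1_{st}D_{d(t)}=D_{st}$. Thus
$f\mapsto1_sf$ maps $R_{d(s)}$ onto $R_{r(s)}$, with inverse
$f\mapsto1_{s^*}f$, and $(1_sf)^*(1_sg)=f^*g$ for $f,g\in R_{d(s)}$. It follows
that
\begin{equation}
\label{translate}
U_s\Pi(f)\xi=\Pi(1_sf)\xi\righttext{for}f\in R_{d(s)},\ \xi\in H
\end{equation}
defines a unitary $U_s\colon H_{d(s)}\to H_{r(s)}$ with inverse $U_{s^*}$.
Extend it by zero on $H_{d(s)}^\perp$. Then $U_s^*=U_{s^*}$, and $U_e$ is the
projection onto $H_e$ for $e\in E_S$. For $b\in D_{r(s)}$, taking adjoints in
$U_{s^*}\pi(b^*)=\Pi(1_{s^*}b^*)$ gives the required formula
$\pi(b)U_s=\Pi(b1_s)$. Consequently
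\[
U_s\pi(b)U_s^*=\Pi(\beta_s(b)1_s)U_s^*=\pi(\beta_s(b))U_sU_s^*=\pi(\beta_s(b))
\]
for $b\in D_{d(s)}$, and the two ends agree on $B_{d(s)}$ by continuity.

Finally we show $U_sU_t=U_{st}$. This holds on $H_{d(st)}$ by
\eqref{translate}, because $R_{d(st)}\subset R_{d(t)}$ and
$1_tR_{d(st)}\subset R_{d(s)}$. For any $\xi\in H$, an approximate identity of
$B_{d(t)}$ shows that $U_{d(t)}\xi\in[\pi(D_{d(t)})\xi]$, so
$U_t\xi\in[\Pi(D_t)\xi]$. Using this for both $s$ and $t$, we get
\[
U_sU_t\xi\in[\Pi(D_s)\Pi(D_t)\xi]\subset[\Pi(D_{st})\xi]
=[U_{st}\pi(D_{d(st)})\xi].
\]
If $\xi\perp H_{d(st)}$ the last space is zero, so $U_sU_t\xi=0=U_{st}\xi$.
\end{proof}

\section{From inverse semigroups to groupoids}

We come to the main point.

\begin{prop}
\label{integrate}
Let $(\pi,U)$ be a covariant representation, and let $s_i\in S$ and
$b_i\in B_{r(s_i)}$ for $i=1,\dots,n$. If $\sum_1^nb_i1_{s_i}=0$, then the
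operator $T=\sum_1^n\pi(b_i)U_{s_i}$ is zero.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Call $t\in S$ an
\emph{overlap} if $t\subset s_i\cap s_j$ for some $i\ne j$. Given such $t$,
$i$ and $j$, let $c\in B_{r(t)}$. Every $a\in B_{r(t)}$ satisfies
$a=a1_{r(t)}$ and $\pi(a)=\pi(a)U_{r(t)}$. Applying this to $cb_i$ and $cb_j$,
and using $r(t)s_i=t=r(t)s_j$, we get
\begin{align*}
0=c\sum_kb_k1_{s_k}&=(cb_i+cb_j)1_t+\sum_{k\ne i,j}cb_k1_{s_k},\\
\pi(c)T&=\pi(cb_i+cb_j)U_t+\sum_{k\ne i,j}\pi(cb_k)U_{s_k}.
\end{align*}
The right-hand sides have $n-1$ terms, so $\pi(c)T=0$ by induction.

Now suppose $b_i(u)\ne0$. Then $u=r(x)$ for some $x\in s_i$, and
$(b_i1_{s_i})(x)\ne0$. Since the whole sum vanishes at $x$, we have $x\in s_j$
for some $j\ne i$, and since $S$ is wide, $x$ lies in an overlap. Thus $b_i^*$
vanishes off the union of the sets $r(t)$, where $t$ runs over the overlaps. By
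Lemma~\ref{sections} it lies in the closed span of the corresponding ideals
$B_{r(t)}$, so $\pi(b_i^*)T=0$. Therefore
\[
T^*T=\sum_1^nU_{s_i}^*\pi(b_i^*)T=0.\qedhere
\]
\end{proof}

\begin{rem}
The case $n=2$ is essentially known from \cite[Proposition 2.9]{bem}; see also
\cite[Section 2]{ht}. Induction on the number of $G$-sets is a familiar way of
rewriting a sum by cutting up its terms (see \cite[Lemma 2.2]{cz}, and compare
\cite[Appendix B]{bm} and \cite{bkm}). Here the induction only supplies
annihilators of $T$, and passing to $T^*T$ takes the place of the rewriting.
\end{rem}

\section{The isomorphism}

For Hausdorff $G$ and full $S$ the following is \cite[Theorem 7.2]{qs}.

\begin{thm}
\label{main}
Suppose an $r$-discrete groupoid $G$ acts by $\alpha$ on an upper
semicontinuous $C^*$-bundle $\A$. Let $S\subset G^{op}$ be a wide
\textup(for example, full\textup) inverse semigroup, acting on
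$B=\Gamma_0(\A)$ by $\beta$. Then the enveloping $C^*$-algebra
$\A\times_\alpha G$ of $\Gamma_c(r^*\A)$ exists, and there is a unique
isomorphism $B\times_\beta S\to\A\times_\alpha G$ extending $\Psi$.
\end{thm}

\begin{proof}
Recall that $\Psi$ is a $^*$-homomorphism of $\Gamma_c(\CC)$ onto
$D=\Gamma_c(r^*\A)$. By Proposition~\ref{integrate}, each $\pi\times U$
vanishes on $\ker\Psi$, so on $\Gamma_c(\CC)$ it equals $\Pi\circ\Psi$ for some
representation $\Pi$ of $D$. By Proposition~\ref{disintegrate}, every
nondegenerate $\Pi$ arises in this way. Hence
\[
\sup_\Pi\norm{\Pi(\Psi(z))}=\sup_{(\pi,U)}\norm{(\pi\times U)(z)}
=\norm{z}<\infty
\righttext{for}z\in\Gamma_c(\CC).
\]
So $D$ has a largest $C^*$-seminorm, and $\Psi$ preserves the seminorms. Since
$\Gamma_c(\CC)$ has dense image in $B\times_\beta S$, the surjection $\Psi$
extends uniquely to an isomorphism of the Hausdorff completions.
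\end{proof}

\begin{rem}
For Hausdorff $G$, the algebra $\A\times_\alpha G$ is also the crossed product
of Renault \cite{ren:rep}, whose definition admits only representations that
are continuous for the inductive limit topology. Indeed,
Proposition~\ref{disintegrate} gives $\norm{\Pi(f)}\le\norm{f}_\infty$ for
$f\in D_s$ and $s\in S$. If $n$ members of $S$ cover a compact set $K$, a
partition of unity then gives $\norm{\Pi(f)}\le n\norm{f}_\infty$ whenever
$\supp f\subset K$. So every representation is continuous in Renault's sense.
\end{rem}

\section{Application}

Scalar coefficients give a proof, without countability assumptions or direct
integrals, of the decomposition of $C^*(G)$ that goes back to Paterson
\cite[Theorem 3.3.1]{pat}. As in \cite{exe} and \cite{nes}, we take $C^*(G)$ to
be the enveloping $C^*$-algebra of $C_c(G)$. That this agrees with the
definition by $I$-norm bounded representations is a separate theorem (see
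\cite{bkm}, \cite{nes}), which we neither use nor reprove.

\begin{thm}
Let $G$ be an $r$-discrete groupoid, Hausdorff or not, and let a wide inverse
semigroup $S\subset G^{op}$ act on $C_0(G^0)$ by
$\beta_s(b)(r(x))=b(d(x))$ for $x\in s$ and $b\in C_0(d(s))$. Then
$C^*(G)\cong C_0(G^0)\times_\beta S$.
\end{thm}

\begin{proof}
In Theorem~\ref{main} take $\A=G^0\times\C$, with every $\alpha_x$ the identity
of $\C$. Then $B=C_0(G^0)$ and $D=C_c(G)$, and \eqref{values} identifies the
action.
\end{proof}

\end{document}
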